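\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{subsection}

\def\cb{\mathbb{C}} \def\pb{\mathbb{P}} \def\zbb{\mathbb{Z}}
\def\pbu{{\pb^1}} \def\oc{\mathcal{O}} \def\om{\omega}
\def\bc{\mathcal{B}} \def\fc{\mathcal{F}}
\def\db{\overline{\partial}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Analytic torsion of Hirzebruch surfaces]
{Analytic torsion of Hirzebruch surfaces by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
\textit{We give a short proof of Mourougane's formula for the analytic
torsion of Hirzebruch surfaces. It rests on a Fourier expansion along the
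fibres and on the anomaly formula.}

\section{Introduction}
The holomorphic analytic torsion of Ray and Singer~\cite{RS} is a spectral
invariant whose dependence on the metric is local. For K\"ahler metrics this
dependence is given by the anomaly formula of Bismut, Gillet and
Soul\'e~\cite{BGS}. On a given manifold, the difficulty is therefore to find
the torsion of one metric. On Hermitian symmetric spaces this can be done
from the spectrum~\cite{Ko1}.

Let $n\geq0$ and let $S_n=\pb(E_n)$ be the Hirzebruch surface of rank one
quotients of $E_n=\oc_\pbu(1)\oplus\oc_\pbu(n+1)$. The standard metric of
$\oc_\pbu(1)$ induces a metric on $\oc_{E_n}(1)$, whose Chern form $\alpha_n$
is K\"ahler. Write $\tau(S_n)$ and $\Vol(S_n)=(n+2)/2$ for the torsion of the
trivial line bundle and the volume with respect to $\alpha_n$. Write
$\tau(\pbu)$ for the torsion of the Fubini-Study form $\om_\pbu$ of area $1$.
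The following result is due to Mourougane~\cite{Mo}.

\medskip
\textbf{Main theorem}
$$
\tau(S_n)-\log\Vol(S_n)=\frac{n\log(n+1)}{24}-\frac{n}{6}+2\tau(\pbu).
$$

Two proofs are given in~\cite{Mo}. One applies the arithmetic Riemann-Roch
theorem~\cite{GS} to a model of $S_n$ over $\zbb$. The other applies the
submersion formula of Berthomieu and Bismut~\cite{BB}, and finds the torsion
form of the ruling from a relative arithmetic Riemann-Roch theorem. Both
require explicit Bott-Chern classes. K\"ohler~\cite{Ko2} has since computed
the torsion forms of $\pbu$-bundles from the comparison theorem of Bismut and
Goette~\cite{BG}, which gives another way to one step of the second proof.

The proof below uses none of these tools. We first replace $\alpha_n$ by a
Hermitian metric which is \emph{not K\"ahler} if $n>0$, but for which the
variables separate exactly. The $k$-th Fourier mode of the fibre is then
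counted $\chi(\oc_\pbu(nk))=nk+1$ times. The modes $k$ and $-k$ have the same
spectrum, so $n$ cancels and the torsion is that of $\pbu\times\pbu$. When
the base is large, making this metric K\"ahler changes the torsion by $o(1)$.
Shrinking the base back to reach $\alpha_n$ amounts to integrating a rational
function. Besides standard heat kernel theory, the only result we quote is
the variation formula for the torsion, Theorem~\ref{th:anomaly}.

Several ideas come from earlier work. The Fourier computation is a twisted
form of the product formula of~\cite{RS}. Treating a fibration through its
compact structure group is the point of view of \cite[\S10.7]{BGV},
\cite{BG} and~\cite{Ko2}, and the torsion of non-K\"ahler metrics was studied
on Lie groups by Stanton~\cite{St}. Enlarging the base is the adiabatic limit
of~\cite{BB}, although here we only take the limit of a local quantity. Our
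K\"ahler metrics are those of Hitchin~\cite{Hi}, written in Calabi's
coordinates~\cite{Ca}.

\section{Preliminaries}
\subsection{With the moment map of the fibres}
We write $dd^c=\frac{i}{2\pi}\partial\db$ and identify Hermitian metrics with
positive $(1,1)$-forms. Let $\pi:S_n\to\pbu$ be the ruling, $w$ the affine
coordinate of the base and $e$ the holomorphic frame of $\oc_\pbu(-1)$ with
$\|e\|^2=1+|w|^2$. We denote by $(w,z)\in\cb\times\pbu$ the point of $S_n$
given by the line of $E_n^\star$ through $e+ze^{n+1}$. Thus $S_n$ is the
fibrewise compactification of the Hermitian line bundle $L=\oc_\pbu(-n)$, and
$(w,z)$ is the vector $v=ze^n$. Set
$$
x=\pi^\star\om_\pbu,\qquad r=\|v\|^2=|z|^2(1+|w|^2)^n,\qquad
\mu=\frac{r}{1+r}.
$$
The function $\mu:S_n\to[0,1]$ is smooth. Where $0<\mu<1$ we have
$\alpha_n=x+dd^c\log(1+r)$ and $dd^c\log r=nx$. Hence
\begin{equation}\label{alpha}
\alpha_n=(1+n\mu)x+y,\qquad
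y=\frac{i}{2\pi}\,\frac{\partial\mu\wedge\db\mu}{\mu(1-\mu)}.
\end{equation}
By the first equality, $y$ extends smoothly to $S_n$. It is semipositive of
rank one and restricts to the Fubini-Study form on each fibre. We call $\ker y$
the horizontal bundle. For any smooth function $f>0$, the form $fx+y$ is a
Hermitian metric with volume form $f\,x\wedge y$, for which $\ker y$ is
orthogonal to the fibres.

The group $SU(2)$ acts on $S_n$, preserves $x$, $y$ and $\mu$, and permutes
the fibres transitively. Invariant quantities can therefore be computed on the
fibre $F=\{w=0\}$. Since the disc $\{\mu\leq c\}$ of $F$ has area $c$,
\begin{equation}\label{fubini}
\int_{S_n}G(\mu)\,x\wedge y=\int_FG(\mu)\,y=\int_0^1G(\mu)\,d\mu .
\end{equation}

\subsection{Some curvature forms}
We will use the K\"ahler metrics
$$
\om_a=\alpha_n+(a-1)x=ux+y,\qquad u=a+n\mu,\quad a>0 .
$$
Set $b=a+n$ and $\varphi=n^2\mu(1-\mu)=(u-a)(b-u)$. At a given point, choose
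$(1,0)$-forms $\theta_1,\theta_2$ such that the forms
$e_{jk}=\frac{i}{2\pi}\theta_j\wedge\overline{\theta}_k$ satisfy $e_{11}=ux$
and $e_{22}=y$.

\begin{lemma}\label{lem:curv}
Let $n\geq1$ and let $\Omega$ be $\frac{i}{2\pi}$ times the Chern curvature of
$(TS_n,\om_a)$. In the frame dual to $(\theta_1,\theta_2)$,
$$
\Omega=\begin{pmatrix}Ae_{11}+Be_{22}&Be_{12}\\
Be_{21}&Be_{11}+2e_{22}\end{pmatrix},\qquad
A=\frac2u-\frac{2\varphi}{u^2},\quad B=1-\frac{ab}{u^2}.
$$
\end{lemma}

\begin{proof}
By invariance and continuity we may work at a point of $F$ with $0<\mu<1$.
Take $w$ and $\xi=\frac1n\log z$ as coordinates. The function $u$ depends only
on $\rho=\frac1n\log r=\xi+\overline\xi+\log(1+|w|^2)$, with
$du/d\rho=\varphi$, and $y=\frac{i}{2\pi}\varphi\,\partial\rho\wedge\db\rho$.
Omitting the factor $\frac{i}{2\pi}$, the coefficients of $\om_a$ are
$$
g_{1\bar1}=\frac{u+\varphi|w|^2}{(1+|w|^2)^2},\qquad
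g_{1\bar2}=\frac{\varphi\,\overline w}{1+|w|^2},\qquad
g_{2\bar2}=\varphi .
$$
At $w=0$ we have $g=\diag(u,\varphi)$, and the formula
$R_{j\bar kl\bar m}=-\partial_l\partial_{\bar m}g_{j\bar k}
+\sum_p g_{p\bar p}^{-1}\,\partial_lg_{j\bar p}\,\partial_{\bar m}g_{p\bar k}$
gives, with $\varphi'=d\varphi/du$,
$$
R_{1\bar11\bar1}=2(u-\varphi)=u^2A,\qquad
R_{1\bar12\bar2}=\frac{\varphi^2}{u}-\varphi\varphi'=u\varphi B,\qquad
R_{2\bar22\bar2}=-\varphi^2\varphi''=2\varphi^2 .
$$
The rotations of $w$ are isometries fixing our point, so a component vanishes
unless it has as many indices $1$ as $\bar1$. The remaining components follow
from the K\"ahler symmetries.
\end{proof}

\section{Using the rotations of the fibres}
\subsection{On the analytic torsion}
Let $X$ be a compact connected complex manifold of dimension $d$ with
$H^q(X,\oc_X)=0$ for $q>0$, such as $\pbu$ or $S_n$. Let $\om$ be a Hermitian
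metric, $dV=\om^d/d!$ its volume form, and
$\Delta=\db\,\db^\star+\db^\star\db$. Denote by $\zeta_q$ the zeta function of
the non-zero eigenvalues of $\Delta$ on $A^{0,q}(X)$. With the sign
of~\cite{Mo}, the torsion is $\tau(X,\om)=\sum_q(-1)^qq\,\zeta_q'(0)$. It is
determined by the function
$$
\Theta(t)=\sum_q(-1)^qq\Tr\big(e^{-t\Delta}\,|\,A^{0,q}(X)\big),
$$
since $\sum_q(-1)^qq\,\zeta_q(s)=\Gamma(s)^{-1}\int_0^\infty
t^{s-1}\Theta(t)\,dt$ for large $\operatorname{Re}s$. We also write
$\Theta_{\mathcal C}$ for the same weighted trace on another complex
$\mathcal C$. Conventions for $\Delta$ differ by a constant factor. Any of
them may be used below, provided it is the same on $S_n$ and on $\pbu$.

\subsection{On the Dolbeault complex}
Fix a constant $m>0$. We give $S_n$ the metric $mx+y$, the base the metric
$m\om_\pbu$, and $F$ the metric $y_{|F}=\om_\pbu$. For $k\in\zbb$, let $\bc_k$
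be the Dolbeault complex of $L^{-k}=\oc_\pbu(nk)$ on the base. Let
$\fc_k\subset A^{0,\bullet}(F)$ be the subcomplex on which pull-back by
$z\mapsto\lambda z$, $|\lambda|=1$, acts as $\lambda^k$.

Away from the poles, a form $\psi\in\fc_k$ reads
$z^k\big(h_0(\mu)+h_1(\mu)\db\mu\big)$. We extend it to the
$\pi^\star L^k$-valued form
$$
\widetilde\psi=v^k\big(h_0(\mu)+h_1(\mu)\db\mu\big).
$$
A unit vector of $L$ identifies the fibre through it with $F$, and $L^k$ with
$\cb$. The restriction of $\widetilde\psi$ to that fibre is then $\psi$.
Moreover $\widetilde\psi$ has no horizontal component, by~(\ref{alpha}). These
two properties, read in a smooth local unit frame of $L$, show that
$\widetilde\psi$ is smooth on all of $S_n$. Since $v$ is holomorphic,
$\psi\mapsto\widetilde\psi$ commutes with $\db$. We obtain a morphism of
complexes
$$
\Phi:\bigoplus_{k\in\zbb}\bc_k\otimes\fc_k\longrightarrow A^{0,\bullet}(S_n),
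\qquad\sigma\otimes\psi\longmapsto\pi^\star\sigma\wedge\widetilde\psi .
$$

At each point, $mx+y$ is the orthogonal sum of the metrics of the base and of
the fibre. So $\Phi$ preserves $L^2$ products, by Fubini's theorem. Its image
is dense: if $(\psi_j)$ is a Hilbert basis of forms on $F$ taken from the
$\fc_k$, then expansion on each fibre writes any smooth form as an $L^2$
convergent series $\sum_j\pi^\star\sigma_j\wedge\widetilde\psi_j$ with smooth
$\sigma_j$. By density, the identity
$$
(\db^\star\Phi\beta,\Phi\gamma)=(\Phi\beta,\Phi\db\gamma)
=(\beta,\db\gamma)=(\Phi\db^\star\beta,\Phi\gamma)
$$
shows that $\Phi$ commutes with $\db^\star$, hence with $\Delta$. The
Laplacian of a tensor product of complexes is
$\Delta\otimes1+1\otimes\Delta$. This proves

\begin{lemma}\label{lem:sep}
For the metric $mx+y$, the images under $\Phi$ of the products of orthonormal
eigenbases of $\bc_k$ and $\fc_k$, $k\in\zbb$, form a Hilbert basis of
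eigenforms on $S_n$. The degrees add, and so do the eigenvalues.
\end{lemma}

\subsection{A product formula}
\begin{theo}\label{th:product}
For every $n\geq0$ and $m>0$,
$$\tau(S_n,mx+y)=\tau(\pbu,m\om_\pbu)+\tau(\pbu).$$
\end{theo}

\begin{proof}
In each complex $\bc_k$ or $\fc_k$, the operator $\db$ matches the non-zero
eigenvalues in degrees $0$ and $1$. The alternating sum of the heat traces is
therefore the Euler characteristic. Lemma~\ref{lem:sep} gives the absolutely
convergent series
\begin{align*}
\Theta_{S_n}(t)&=\sum_k\sum_{p,q=0}^1(-1)^{p+q}(p+q)
\Tr(e^{-t\Delta}|\bc_k^p)\Tr(e^{-t\Delta}|\fc_k^q)\\
&=\sum_k\Big(\chi(\fc_k)\,\Theta_{\bc_k}(t)
+\chi(\bc_k)\,\Theta_{\fc_k}(t)\Big).
\end{align*}
The cohomology of $\oc_F$ consists of the constants, so $\chi(\fc_0)=1$ and
$\chi(\fc_k)=0$ for $k\neq0$. Also $\chi(\bc_k)=nk+1$. Finally, the
holomorphic isometry $z\mapsto1/z$ of $F$ exchanges $\fc_k$ and $\fc_{-k}$, so
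the terms $nk\,\Theta_{\fc_k}$ cancel in pairs. We are left with
$\Theta_{S_n}=\Theta_{\bc_0}+\sum_k\Theta_{\fc_k}=\Theta_{\bc_0}+\Theta_F$.
\end{proof}

\section{Using the anomaly formula}
It remains to pass from $mx+y$ to $\alpha_n$.

\subsection{On the variation of Quillen metrics}
For $(X,\om)$ as above, set
$$Q(\om)=\log\Vol(X,\om)-\tau(X,\om).$$
This is the logarithm of the squared Quillen norm of $1\in H^0(X,\oc_X)$.

As $t\to0$, the kernel of $e^{-t\Delta}$ with respect to $dV$ has an
asymptotic expansion on the diagonal. Its constant term $K$ is an endomorphism
of the bundle of $(0,\bullet)$-forms. It is \emph{local}: in holomorphic
coordinates, its value at a point is a universal smooth function of a finite
jet of $\om$ at that point (\cite[Chapter~1]{Gi}, \cite[Chapter~2]{BGV}). We
write $\str$ for the trace on even forms minus the trace on odd forms.

\begin{theo}[Ray-Singer, Bismut-Gillet-Soul\'e]\label{th:anomaly}
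Let $(\eta_s)$ be a smooth family of Hermitian metrics on $X$.

\textup{(i)} Let $M_s$ be the bundle endomorphism which gives the variation of
the $L^2$ product of $(0,\bullet)$-forms, that is
$\frac{d}{ds}(\beta,\gamma)_s=(M_s\beta,\gamma)_s$. Then
$$\frac{d}{ds}Q(\eta_s)=\int_X\str(M_sK_s)\,dV_s .$$

\textup{(ii)} Suppose that the $\eta_s$ are K\"ahler. Let $g_s$ be the
corresponding metrics on the holomorphic tangent bundle, and let $\Omega_s$ be
$\frac{i}{2\pi}$ times their curvature. Then
$$
\frac{d}{ds}Q(\eta_s)=\int_X\frac{\partial}{\partial\varepsilon}
\Big|_{\varepsilon=0}
\Td\Big(\Omega_s+\varepsilon\,g_s^{-1}\frac{dg_s}{ds}\Big),
$$
where $\Td=1+\frac12c_1+\frac1{12}(c_1^2+c_2)+\frac1{24}c_1c_2+\cdots$ is the
Todd series.
\end{theo}

Part (i) goes back to \cite[\S2]{RS}; see \cite[Theorem~1.18]{BGS} or
\cite[Theorem~5.5.6]{MM}. It needs no K\"ahler assumption. Part (ii) is
\cite[Theorem~1.22]{BGS}. Our signs are those for the determinant of the
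cohomology, rather than for its inverse.

On the projective line, (ii) gives
$\frac{d}{dm}Q(m\om_\pbu)=\frac{1}{6m}\int_\pbu c_1=\frac1{3m}$, and
$Q(\om_\pbu)=-\tau(\pbu)$. The metrics $mx+y$ and $m\om_\pbu$ both have volume
$m$. Theorem~\ref{th:product} thus reads
\begin{equation}\label{Qprod}
Q(mx+y)=\frac13\log m-2\tau(\pbu).
\end{equation}
Since $\alpha_0=x+y$, this is the main theorem for $n=0$. From now on
$n\geq1$.

\subsection{On the limit of a large base}
\begin{lemma}\label{lem:limit}
As $a\to\infty$, we have $Q(\om_a)=\frac13\log a-2\tau(\pbu)+o(1)$.
\end{lemma}

\begin{proof}
Put $m=a+n/2$, and join $\eta_0=mx+y$ to $\eta_1=\om_a$ through
$$
\eta_s=f_sx+y,\qquad f_s=m+sn\big(\mu-\tfrac12\big),\qquad0\leq s\leq1 .
$$
By~(\ref{Qprod}), it suffices to show that $\frac{d}{ds}Q(\eta_s)\to0$ as
$m\to\infty$, uniformly in $s$.

Let $\Pi$ be the orthogonal projection of the bundle of $(0,\bullet)$-forms
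whose kernel consists of the forms divisible by a $(0,1)$-form of the base. It
does not depend on $s$. The density $|\beta|_s^2\,dV_s$ is independent of $s$
for $\beta$ in the kernel of $\Pi$, and proportional to $f_s$ for $\beta$ in
its image. Hence $M_s=n(\mu-\frac12)f_s^{-1}\Pi$. By
Theorem~\ref{th:anomaly}(i) and $SU(2)$-invariance,
$$
\frac{d}{ds}Q(\eta_s)=n\int_F\big(\mu-\tfrac12\big)\str(\Pi K_s)\,y .
$$

The map $\delta_m(w,z)=(w/\sqrt m,z)$ of $\cb\times\pbu$ fixes $F$ pointwise
and converges smoothly to the projection onto $F$. So $\delta_m^\star\mu$ and
$\delta_m^\star y$ converge to the pull-backs of $\mu_{|F}$ and $y_{|F}$, while
$m\,\delta_m^\star x\to\frac{i}{2\pi}dw\wedge d\overline w$. Therefore
$$
\delta_m^\star\eta_s\longrightarrow
\frac{i}{2\pi}dw\wedge d\overline w+y_{|F}
$$
with all derivatives on compact sets, uniformly in $s$. By locality, the
function $\str(\Pi K_s)$ converges on $F$, uniformly in the point and in $s$,
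to the corresponding function for this product metric. That function is
invariant under all rotations of the sphere $F$, hence constant. Since
$\int_F(\mu-\frac12)\,y=0$ by~(\ref{fubini}), the lemma follows.
\end{proof}

\subsection{On the K\"ahler family}
We apply Theorem~\ref{th:anomaly}(ii) to the family $\om_a=ux+y$. In the frame
of Lemma~\ref{lem:curv}, $g^{-1}dg/da=\diag(1/u,0)$. Only the term
$\frac1{24}c_1c_2=\frac1{24}\tr\cdot\det$ contributes, so that
$$
24\,\frac{d}{da}Q(\om_a)=\int_{S_n}\frac1u
\big(\det\Omega+\tr\Omega\wedge\Omega_{22}\big).
$$
Since $e_{11}\wedge e_{22}=-e_{12}\wedge e_{21}=u\,x\wedge y$,
Lemma~\ref{lem:curv} gives
$$
\det\Omega=(2A+2B^2)\,u\,x\wedge y,\qquad
\tr\Omega\wedge\Omega_{22}=(2A+4B+B^2)\,u\,x\wedge y .
$$
With~(\ref{fubini}) we find
$$
24\,\frac{d}{da}Q(\om_a)=\int_0^1(4A+4B+3B^2)\,d\mu .
$$
At fixed $\mu$ we have $\partial_au=1$ and $\partial_a\varphi=0$, so
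$A=2\,\partial_a(\log u+\varphi/u)$. Next, $d\mu=du/n$ with $u$ running from
$a$ to $b$, so
$$
\int_0^1B\,d\mu=0,\qquad
\int_0^13B^2\,d\mu=\frac{a^2+ab+b^2}{ab}-3=\frac{n^2}{ab}
=-n\frac{d}{da}\log\frac ba .
$$
There is therefore a constant $C$ such that, for all $a>0$,
\begin{equation}\label{Qa}
Q(\om_a)=\frac13\int_0^1\Big(\log u+\frac\varphi u\Big)d\mu
-\frac n{24}\log\frac ba+C .
\end{equation}

\subsection{Conclusion}
As $a\to\infty$, the right hand side of~(\ref{Qa}) is $\frac13\log a+C+o(1)$.
Lemma~\ref{lem:limit} gives $C=-2\tau(\pbu)$.

Now take $a=1$, so that $\om_a=\alpha_n$ and $b=n+1$. Then
$$
\log u+\frac\varphi u=(b-u)+\frac{d}{du}\big((u-b)\log u\big).
$$
The function $(u-b)\log u$ vanishes at $u=1$ and at $u=b$, so the integral
in~(\ref{Qa}) equals $n/2$. Thus
$$
\log\Vol(S_n)-\tau(S_n)=Q(\alpha_n)
=\frac n6-\frac{n\log(n+1)}{24}-2\tau(\pbu),
$$
which is the main theorem.\qed

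\subsection{Remark on other metrics and bundles}
Formula~(\ref{Qa}), with $C=-2\tau(\pbu)$, gives the torsion of every metric
$\om_a$, and not only that of $\alpha_n$.

The torsions of the bundles $\Omega^p_{S_n}$ of holomorphic forms, also found
in~\cite{Mo}, follow from the main theorem. The zeta functions on
$(p,q)$-forms satisfy $\sum_q(-1)^q\zeta_{p,q}=0$ and, by Serre duality,
$\zeta_{p,q}=\zeta_{2-p,2-q}$. Hence
$\tau(S_n,\Omega^{2-p}_{S_n})=-\tau(S_n,\Omega^p_{S_n})$, that is
$\tau(S_n,\Omega^1_{S_n})=0$ and $\tau(S_n,\Omega^2_{S_n})=-\tau(S_n)$.

\end{document}
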